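\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{mydef}{Definition}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{corollary}[mydef]{Corollary}
\newtheorem{question}[mydef]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\w}{\omega}
\newcommand{\rest}{\upharpoonright}
\newcommand{\conc}{^\smallfrown}
\newcommand{\ZFC}{\textnormal{\textsf{ZFC}}}
\DeclareMathOperator{\dom}{dom}

\title{High dimensional sequential compactness in ZFC}
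\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$n$-sequentially compact space, barrier, almost disjoint family, bounding number, dominating number, bisequential space.}
\subjclass[2020]{54A20, 03E02, 03E17, 54D30, 54D80}

\begin{document}

\begin{abstract}
We prove in \ZFC{} that for every $n\geq 1$ there is a compact $n$-sequentially compact space that is not $(n+1)$-sequentially compact. This answers a question of Kubi\'s and Szeptycki. The construction separates all countable ranks of barrier sequential compactness as well, and the spaces have size $\fd$. As an application, we obtain in \ZFC{} an almost disjoint family whose Franklin space is Fr\'echet and $\alpha_3$ but not bisequential.
\end{abstract}

\maketitle

\section{Introduction}

Sequential compactness can be read as a topological pigeonhole principle: a coloring of $\w$ by the points of a space becomes convergent on some infinite set. Replacing the pigeonhole principle by Ramsey's theorem leads to stronger properties. Boja\'nczyk, Kopczy\'nski and Toru\'nczyk \cite{BKT} considered colorings of pairs by the points of a compact metric space, and Kubi\'s and Szeptycki \cite{KS} formulated the general notion. We use the name given to it in \cite{CGL}.

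\begin{mydef}\cite{KS}
Let $n\geq1$. A space $X$ is $n$-sequentially compact if for each $f:[\w]^n\to X$ there are $M\in[\w]^\w$ and $p\in X$ such that every neighborhood of $p$ contains $f''[M\setminus k]^n$ for some $k\in\w$.
\end{mydef}

The case $n=1$ is sequential compactness, each of these properties implies the previous ones, and compact metric spaces have all of them. Kubi\'s and Szeptycki separated the first two in \ZFC, and the remaining ones under \textsf{CH}. Corral, Guzm\'an and L\'opez-Callejas then weakened the hypothesis.

\begin{theorem}\cite{CGL}\label{old}
Assume $\fb=\fc$, or $\fs=\fb$, or $\diamondsuit(\fb)+\fd=\w_1$. Then for every $n\geq1$ some $n$-sequentially compact space is not $(n+1)$-sequentially compact.
\end{theorem}

Both \cite{KS} and \cite{CGL} ask whether such spaces exist in \ZFC{} for $n\geq2$. Later, Corral, Guzm\'an, L\'opez-Callejas, Memarpanahi, Szeptycki and Todor\v{c}evi\'c \cite{barriers} replaced $[\w]^n$ by an arbitrary barrier. This extends the hierarchy through the countable ordinals, and they separated its levels under $\fb=\fc$.

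In this paper we remove the additional axioms, in finite and infinite dimensions alike. Below, $\cF(\cA)$ is the one-point compactification of the Isbell--Mr\'owka space of $\cA$. The notions related to barriers are recalled in Section \ref{prelim}.

\begin{theorem}\label{main}
Let $\cB$ be a uniform barrier on $\w$ of rank $\alpha\geq2$. There is an almost disjoint family $\cA$ of size $\fd$ such that $\cF(\cA)$ is $\cC$-sequentially compact for every barrier $\cC$ of rank less than $\alpha$, but is not $\cB$-sequentially compact.

In particular, for every $n\geq 1$ there is a compact space of size $\fd$ that is $n$-sequentially compact and not $(n+1)$-sequentially compact.
\end{theorem}

Examples of size $\w_1$ were built in \cite{CGL} from $\diamondsuit(\fb)+\fd=\w_1$. By Theorem \ref{main} the second assumption is enough, and in Section \ref{small} we show that the first one is also enough. Another consequence concerns Gruenhage's question \cite{Gru} of whether a Fr\'echet $\alpha_3$ space of the form $\cF(\cA)$ must be bisequential. Corral and Hru\v{s}\'ak \cite{CH} found counterexamples under additional hypotheses, and Corollary \ref{gruenhage} gives one in \ZFC.

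The proof goes as follows. An unbounded family sorts members of $\cB$ into $\fb$ levels, according to the sizes of the gaps between their consecutive elements. A function defined on a barrier of smaller rank has a restriction that accumulates at no more than one level (Section \ref{levels}). In contrast, every restriction of $\cB$ accumulates at many levels, and inside many of them it has full rank again (Section \ref{copy}). We can therefore repeat the sorting $\w$ times. In the resulting tree a function of small rank can be confined to one branch, while each restriction of $\cB$ reaches $\fc$ branches. We place at most one member of $\cA$ on each branch.

Using the limits of countable cofinality of an unbounded family to get $\fc$ branches for each task is an idea from the work of Balcar, Do\v{c}k\'alkov\'a, Simon and Vojt\'a\v{s} on almost disjoint refinements \cite{BV,BDS,BS}. Trees are also used to control convergence in the construction from $\fs=\fb$ in \cite{CGL}, which builds on a method of Shelah \cite{sane}. The main new ingredient here is Proposition \ref{step}, which allows the splitting to be repeated without losing dimension.

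\section{Preliminaries}\label{prelim}

Spaces are assumed to be Hausdorff. We write $f\leq^*g$ if $f(n)\leq g(n)$ for all but finitely many $n$, and $A\subseteq^*B$ if $A\setminus B$ is finite. The least sizes of an unbounded and of a dominating family in $(\w^\w,\leq^*)$ are $\fb$ and $\fd$. The cardinal $\fb$ is regular and $\w_1\leq\fb\leq\fd\leq\fc$ (see \cite{Blass}).

A family $\cA$ of infinite subsets of a countable set $E$ is \emph{almost disjoint} if any two of its members have finite intersection. Its \emph{Franklin space} is the compact space $\cF(\cA)=E\cup\cA\cup\{\infty\}$ with the following topology. The points of $E$ are isolated. The basic neighborhoods of $A\in\cA$ are the sets $\{A\}\cup(A\setminus F)$ with $F$ finite. The basic neighborhoods of $\infty$ are the complements of finite unions of sets of the forms $\{e\}$, for $e\in E$, and $\{A\}\cup A$, for $A\in\cA$.

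A finite set $s\subseteq\w$ is always enumerated increasingly as $s_0<s_1<\dots<s_{|s|-1}$. A \emph{barrier} on $N\in[\w]^\w$ is a family $\cC\subseteq[N]^{<\w}$ such that no member of $\cC$ is properly contained in another, and each infinite subset of $N$ has an initial segment in $\cC$. Its \emph{rank} $\rho(\cC)<\w_1$ is the rank of $\emptyset$ in the well-founded tree of initial segments of members of $\cC$. Thus $\rho([\w]^n)=n$. We allow the trivial barrier $\{\emptyset\}$, of rank $0$.

If $M\in[N]^\w$, then $\cC|M=\{c\in\cC:c\subseteq M\}$ is a barrier on $M$ of rank at most $\rho(\cC)$. If $\cC$ is nontrivial and $x\in N$, then
\[\cC[x]=\{c\setminus\{x\}:c\in\cC,\ \min c=x\}\]
is a barrier on $N\setminus(x+1)$ of rank less than $\rho(\cC)$. For a function $f$ on $\cC$, we define $f_x$ on $\cC[x]$ by $f_x(t)=f(\{x\}\cup t)$.

The trivial barrier is \emph{uniform}. A barrier $\cB$ of rank $\alpha>0$ is uniform if every $\cB[x]$ is uniform and the ranks $\rho(\cB[x])$ are all equal to $\beta$ when $\alpha=\beta+1$, and increase to $\alpha$ when $\alpha$ is a limit. In both cases,
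\begin{equation}\label{unif}
\text{if }\beta<\rho(\cB),\text{ then }\rho(\cB[x])\geq\beta\text{ for all but finitely many }x.
\end{equation}
Each $[\w]^n$ is uniform, and there are uniform barriers on $\w$ of every countable rank (see \cite{AT}). A reader interested only in finite dimensions may take all barriers to be of the form $[N]^n$.

Let $\cC$ be a barrier on $N$ and $M\in[N]^\w$. A statement about $c\in\cC$ holds \emph{on $M$} if it is true for every $c\in\cC|M$. It holds \emph{eventually on $M$} if it holds on $M\setminus k$ for some $k$. In the latter case it also holds eventually on every $M'\in[N]^\w$ with $M'\subseteq^*M$.

\begin{mydef}\cite{barriers}
Let $\cC$ be a barrier on $N$. A function $f:\cC\to X$ converges to $p$ on $M$ if, for each neighborhood $U$ of $p$, we have $f(c)\in U$ eventually on $M$. The space $X$ is $\cC$-sequentially compact if every $f:\cC\to X$ converges on some $M\in[N]^\w$.
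\end{mydef}

The basic tool for barriers is the following theorem of Nash-Williams.

\begin{theorem}\cite{NW}\label{nw}
A function from a barrier on $N$ into a finite set is constant on some $M\in[N]^\w$.
\end{theorem}

\begin{corollary}\label{dich}
Let $\cC$ be a barrier on $N$, let $E$ be countable and let $u:\cC\to E$. There is $M\in[N]^\w$ such that either $u$ is constant on $M$ or, for each finite $F\subseteq E$, we have $u(c)\notin F$ eventually on $M$.
\end{corollary}

\begin{proof}
Let $E=\{e_i:i\in\w\}$. If $u$ is constant on no infinite set, Theorem \ref{nw} gives $M_0\supseteq M_1\supseteq\cdots$ such that $u(c)\neq e_i$ on $M_i$. Let $M\subseteq N$ be a pseudointersection of these sets.
\end{proof}

When $E=\w$ and the second alternative holds, we write $u\to\infty$ on $M$.

We will use two routine constructions. Suppose that for each $x\in N$ we have a property $P_x$ that passes to infinite subsets, and that every infinite subset of $N\setminus(x+1)$ has an infinite subset with $P_x$. Choosing points one at a time, we get $M\in[N]^\w$ such that $M\setminus(x+1)$ has $P_x$ for every $x\in M$. We call this \emph{fusion}. Next, given $k:M\to\w$, there is $M'\in[M]^\w$ such that $y\geq k(x)$ whenever $x<y$ are in $M'$. We call this \emph{thinning $M$ along $k$}.

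The next result was proved in \cite{KS} for finite ranks and in \cite{barriers} in general. We include the short argument.

\begin{theorem}\cite{KS,barriers}\label{char}
A sequentially compact space of character less than $\fb$ is $\cC$-sequentially compact for every barrier $\cC$.
\end{theorem}

\begin{proof}
We use induction on the rank, the case of rank $0$ being trivial. Let $f$ be defined on $\cC$. By fusion, find $M$ such that $f_x$ converges on $M\setminus(x+1)$ to a point $p_x$ for each $x\in M$. We may assume that $(p_x:x\in M)$ converges to some $p$. Fix a base of fewer than $\fb$ open neighborhoods of $p$. For $U$ in this base and almost every $x\in M$, there is $k_U(x)>x$ such that $f_x(t)\in U$ on $M\setminus k_U(x)$. Let $k$ be a $\leq^*$-bound for all the $k_U$. After thinning $M$ along $k$, the function $f$ converges to $p$.
\end{proof}

Finally, we need a standard fact on the sizes of the members of a barrier (compare \cite[Section 2]{barriers}).

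\begin{lemma}\label{length}
Let $\cB$ be a barrier on $\w$ and let $u,s\in\cB$. If $|u|=m+1\geq2$ and $s_0>u_{m-1}$, then $|s|\geq m+1$.
\end{lemma}

\begin{proof}
For $Y\in[\w]^\w$, let $b(Y)$ be the initial segment of $Y$ that lies in $\cB$. Then $|b(Y\setminus\{\min Y\})|\geq|b(Y)|$, since otherwise the first of these sets is a proper subset of the second. Take $Y$ with initial segment $\{u_0,\dots,u_{m-1}\}\cup s$. No proper subset of $u$ is in $\cB$, so $|b(Y)|\geq m+1$. Removing the first $m$ points of $Y$ one by one, we get $|s|\geq|b(Y)|$.
\end{proof}

\section{Barriers and unbounded families}\label{levels}

Fix an unbounded family $\{g_\xi:\xi<\fb\}$ of strictly increasing functions such that $g_\xi\leq^*g_\eta$ whenever $\xi<\eta$. It has the following property:
\begin{itemize}
\item[$(\ast)$] For every $Z\in[\w]^\w$ and $q:Z\to\w$, there are arbitrarily large $\xi<\fb$ such that $q(z)\leq g_\xi(z)$ for infinitely many $z\in Z$.
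\end{itemize}
Indeed, otherwise $n\mapsto q(\min(Z\setminus n))$ would bound the family.

A \emph{gap} of a finite set $s$ is a pair $(s_j,s_{j+1})$ with $j<|s|-1$. The gap is \emph{$\gamma$-short} if $s_{j+1}\leq g_\gamma(s_j)$.

Kubi\'s and Szeptycki \cite{KS} showed that every $f:[\w]^n\to\w^{n+1}$ maps some $[M]^n$ into a member of the ideal $\textsf{FIN}^{n+1}$, and the corresponding Kat\v{e}tov comparison for barriers is studied in \cite{barriers}. We need a version in which smallness is witnessed by one of the $g_\gamma$, although these functions need not be dominating.

\begin{lemma}\label{short}
Let $\cB$ be a uniform barrier, let $\cC$ be a barrier on $N$ with $\rho(\cC)<\rho(\cB)$, and let $f:\cC\to\cB$. There is $M\in[N]^\w$ such that one of the following holds:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\min f(c)$ is constant on $M$.
\item $\min f(c)\to\infty$ on $M$, and there is $\gamma<\fb$ such that $f(c)$ has a $\gamma$-short gap for every $c\in\cC|M$.
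\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\beta=\rho(\cC)$, for all $\cB$ simultaneously. If $\beta=0$, then (a) holds. Let $\beta>0$. By Corollary \ref{dich} we may assume that $\min f(c)\to\infty$ on $N$. By \eqref{unif}, after removing finitely many points from $N$ we may also assume that $\rho(\cB[\min f(c)])\geq\beta$ for every $c\in\cC$.

Let $x\in N$. We claim that each infinite subset of $N\setminus(x+1)$ has an infinite subset $L$ with one of the following properties:
\begin{enumerate}[label=(\roman*)]
\item There are $v_x<w_x$ that are the first two elements of $f_x(t)$ for all $t\in\cC[x]|L$.
\item There is $\gamma_x<\fb$ such that for every $k$, eventually on $L$, the set $f_x(t)$ has a $\gamma_x$-short gap with both ends above $k$.
\end{enumerate}
To see this, apply the inductive hypothesis to $f_x$ on the given set. Alternative (b) yields (ii). If (a) holds, with constant value $v_x$, apply the inductive hypothesis again on the resulting set, now to $t\mapsto f_x(t)\setminus\{v_x\}$. This is possible because the values lie in the uniform barrier $\cB[v_x]$, and $\rho(\cB[v_x])\geq\beta>\rho(\cC[x])$. This time (a) yields (i) and (b) yields (ii).

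By fusion and the pigeonhole principle, there is $M$ such that the sets $M\setminus(x+1)$, for $x\in M$, either all satisfy (i) or all satisfy (ii).

In the first case, $v_x$ tends to infinity because $\min f(c)\to\infty$. So we may assume that $x\mapsto v_x$ is one-to-one on $M$. By $(\ast)$ there is $\gamma$ such that $w_x\leq g_\gamma(v_x)$ for infinitely many $x\in M$. The set of these $x$ satisfies (b).

In the second case, take $\gamma<\fb$ above every $\gamma_x$. Since $g_{\gamma_x}\leq^*g_\gamma$, for each $x\in M$ there is $k(x)>x$ such that $f_x(t)$ has a $\gamma$-short gap on $M\setminus k(x)$. Thinning $M$ along $k$ gives (b).
\end{proof}

From here until the end of Section \ref{small}, $\cB$ is a uniform barrier on $\w$ of rank $\alpha\geq2$. \emph{We assume that every member of $\cB$ has at least two elements.} This loses no generality. By Lemma \ref{length} it is true of $\cB|(\w\setminus k)$ for some $k$. This restriction is a translate of a uniform barrier on $\w$ of rank $\alpha$, and every $\cB$-sequentially compact space is $\cB|(\w\setminus k)$-sequentially compact.

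Let $S$ be the set of ordinals below $\fb$ of cofinality $\w$. For each $\delta\in S$ fix a strictly increasing sequence $(\delta_i:i\in\w)$ with supremum $\delta$, and put
\[G^\delta_i(a)=\max\big(\{a\}\cup\{g_{\delta_j}(a):j<i\}\big).\]
This is nondecreasing in both $i$ and $a$. Moreover,
\begin{equation}\label{compare}
G^\delta_i\leq^*g_\gamma\ \text{ if }\gamma\geq\delta_i,\qquad\qquad g_\gamma\leq^*G^\delta_{i+1}\ \text{ if }\gamma\leq\delta_i.
\end{equation}

\begin{mydef}
For $\delta\in S$ and $i\in\w$, let $U_\delta(i)$ be the set of all $s\in\cB$ such that
\[s_0\geq i,\qquad s_1\leq g_\delta(s_0),\qquad s_{j+1}>G^\delta_i(s_j)\ \text{ for all }j<|s|-1.\]
\end{mydef}

The decreasing sequence $(U_\delta(i):i\in\w)$ is the level $\delta$ mentioned in the introduction. If $\gamma<\delta$, then by \eqref{compare} every large enough $i$ satisfies $g_\gamma(a)\leq G^\delta_i(a)$ for all $a\geq i$. Hence:
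\begin{itemize}
\item[$(\ast\ast)$] If $\gamma<\delta$ and $i$ is large enough, no member of $U_\delta(i)$ has a $\gamma$-short gap.
\end{itemize}

We will use the following notion twice, first for the levels and later for the branches of a tree.

\begin{mydef}\label{system}
A family $(W_p(k):p\in\Lambda,\ k\in\w)$ of subsets of $\cB$ is a separated system if:
\begin{enumerate}[label=\textnormal{(S\arabic*)}]
\item $W_p(k+1)\subseteq W_p(k)\subseteq\{s\in\cB:s_0\geq k\}$ for all $p$ and $k$.
\item If $p\neq q$, then $W_p(k)\cap W_q(k)=\emptyset$ for some $k$.
\item If $\cC$ is a barrier on $N$ with $\rho(\cC)<\alpha$ and $f:\cC\to\cB$, then there is $M\in[N]^\w$ such that for all $p\in\Lambda$, with at most one exception, there is $k$ such that $f(c)\notin W_p(k)$ eventually on $M$.
\end{enumerate}
\end{mydef}

\begin{proposition}\label{onelevel}
$(U_\delta(i):\delta\in S,\ i\in\w)$ is a separated system.
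\end{proposition}

\begin{proof}
Condition (S1) is clear. Condition (S2) follows from $(\ast\ast)$, because the first gap of a member of $U_\gamma(i)$ is $\gamma$-short.

For (S3), apply Lemma \ref{short} to $f$. If $\min f(c)$ has constant value $v$ on $M$, then $f(c)\notin U_\delta(v+1)$ on $M$ for every $\delta$. So assume that (b) holds with $M$ and $\gamma$. By $(\ast\ast)$, no $\delta>\gamma$ is an exception.

To deal with $\delta\leq\gamma$ we use a variant of a piece of the Burke--van Douwen space discussed in \cite{CGL}. For $s\in\cB$, define $\chi_s\in2^{\gamma+1}$ by
\[\chi_s(\xi)=1\iff s_1\leq g_\xi(s_0).\]
For $\eta\leq\gamma+1$, let $e_\eta$ be the characteristic function of $\{\xi:\eta\leq\xi\leq\gamma\}$. Consider the subspace $K=\{\chi_s:s\in\cB\}\cup\{e_\eta:\eta\leq\gamma+1\}$ of the product $2^{\gamma+1}$. Its character is less than $\fb$.

We check that $K$ is sequentially compact. A sequence $(e_{\eta_n})$ has a subsequence along which $\eta_n$ is nondecreasing, and this subsequence converges to $e_\eta$, where $\eta$ is the supremum of its indices. Now consider a sequence $(\chi_{s^n})$. Passing to a subsequence, we may assume that we are in one of three cases.
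\begin{itemize}
\item Both $s^n_0$ and $s^n_1$ are constant. Then the sequence is constant.
\item $s^n_0$ is constant and $s^n_1\to\infty$. Then the sequence converges to $e_{\gamma+1}$.
\item $s^n_0\to\infty$. If the sequence does not converge to $e_{\gamma+1}$, let $\eta\leq\gamma$ be least such that $\chi_{s^n}(\eta)=1$ for infinitely many $n$. Along these $n$ the sequence converges to $e_\eta$, by the minimality of $\eta$ and because $g_\eta\leq^*g_\xi$ for $\xi\geq\eta$.
\end{itemize}

By Theorem \ref{char} we can shrink $M$ so that $c\mapsto\chi_{f(c)}$ converges on $M$ to some $\chi\in K$. Let $\delta\in S$ with $\delta\leq\gamma$. If $\chi(\delta)=0$, then $f(c)\notin U_\delta(0)$ eventually on $M$. If $\chi(\eta)=1$ for some $\eta<\delta$, then $f(c)$ has an $\eta$-short gap eventually on $M$, and $(\ast\ast)$ shows that $\delta$ is not an exception. So the only possible exception is the least ordinal at which $\chi$ takes the value $1$.
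\end{proof}

\section{Recovering the barrier inside a level}\label{copy}

We now define a partial map from each level back to $\cB$. The idea is easiest to see for $\cB=[\w]^{n+1}$. We locate each of $s_1,\dots,s_n$ among the numbers $G^\delta_0(s_0)\leq G^\delta_1(s_0)\leq\cdots$, which gives $n$ indices. These indices can be prescribed approximately, and afterwards $s_0$ can still be taken arbitrarily large. Thus there are again $n+1$ free parameters, with $s_0$ now in the last position.

\begin{mydef}
For $\delta\in S$ and $s\in\cB$ let
\[P_\delta(s)=\big\{i<s_0: s\cap\big(G^\delta_i(s_0),G^\delta_{i+1}(s_0)\big]\neq\emptyset\big\}\cup\{s_0\}.\]
Put $\pi_\delta(s)=t$ if $t\in\cB$ is an initial segment of $P_\delta(s)$ and $s\in U_\delta(t_0)$. If there is no such $t$, then $\pi_\delta(s)$ is undefined.
\end{mydef}

There is at most one such $t$, since $\cB$ is a barrier. For $s\in\dom\pi_\delta$, the definition gives
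\begin{equation}\label{pi}
\min\pi_\delta(s)\leq\min s\qquad\text{and}\qquad s\in U_\delta(i)\ \text{ for all }i\leq\min\pi_\delta(s).
\end{equation}

Since the indices can only be prescribed approximately, we work with intervals instead of points. This is also what will bring the size of our family down to $\fd$.

\begin{mydef}
Let $h\in\w^\w$ be strictly increasing. An $h$-chain is a sequence of intervals $J_j=[k_j,h(k_j)]$, for $j\in\w$, such that $h(k_j)<k_{j+1}$. The box of this chain is
\[\{s\in\cB:s_j\in J_j\text{ for all }j<|s|\}.\]
An $h$-box is the box of an $h$-chain.
\end{mydef}

The box of $(J_j)$ is the range of the map that sends each element of $\prod_jJ_j$, viewed as an infinite set, to its initial segment in $\cB$. This map is locally constant on a compact space, so \emph{every box is finite and nonempty}. The same description shows that
\begin{equation}\label{meets}
\text{if $M$ meets every interval $[k,h(k)]$, then $\cB|M$ meets every $h$-box.}
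\end{equation}

\begin{proposition}\label{step}
Let $h\in\w^\w$ be strictly increasing and let $\gamma<\fb$. There are $\delta\in S$ above $\gamma$ and a strictly increasing $h'\in\w^\w$ such that the preimage under $\pi_\delta$ of every $h'$-box contains an $h$-box.
\end{proposition}

\begin{proof}
\textbf{Construction of $\delta$.} By recursion on $l\in\w$ we define ordinals $\gamma_l<\fb$, infinite sets $Z_l$ and, for every $z\in\w$, an interval $I_l(z)=[a_l(z),h(a_l(z))]$. Start with $\gamma_0=\gamma$, $Z_0=\w$ and $a_0(z)=z$. At the next step put
\[a_{l+1}(z)=g_{\gamma_l}(\max I_l(z))+1,\]
and use $(\ast)$ to find $\gamma_{l+1}>\gamma_l$ and $Z_{l+1}\in[Z_l]^\w$ such that
\[\max I_{l+1}(z)\leq g_{\gamma_{l+1}}(z)\quad\text{for all }z\in Z_{l+1}.\]
Note that $\max I_l(z)<\min I_{l+1}(z)$. Let $\delta=\sup_l\gamma_l\in S$, and write $G_i$ for $G^\delta_i$.

\smallskip
\textbf{Construction of $h'$.} For each $k\in\w$ choose $l(k)$ and then $r(k)$ so that
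\[\delta_k\leq\gamma_{l(k)}<\gamma_{l(k)+1}\leq\delta_{r(k)},\]
and let $E_k(z)=I_{l(k)+1}(z)$. By \eqref{compare} and the choice of the $g_\xi$,
\[G_k\leq^*g_{\gamma_{l(k)}},\qquad g_{\gamma_{l(k)+1}}\leq^*G_{r(k)+1},\qquad g_{\gamma_{l(k)+1}}\leq^*g_\delta.\]
Say that $z$ is \emph{$k$-good} if $z\in Z_{l(k)+1}$ and these three inequalities hold at every $a\geq z$. If $z$ is $k$-good and $y\in E_k(z)$, then
\[g_{\gamma_{l(k)}}(\max I_{l(k)}(z))<y\leq g_{\gamma_{l(k)+1}}(z),\]
and therefore:
\begin{enumerate}[label=(\Alph*)]
\item $y>G_k(a)$ whenever $z\leq a\leq\max I_{l(k)}(z)$.
\item $y\leq G_{r(k)+1}(a)$ and $y\leq g_\delta(a)$ whenever $a\geq z$.
\end{enumerate}
If $k'>r(k)$, then $\gamma_{l(k')}\geq\delta_{k'}>\gamma_{l(k)+1}$, so $l(k')>l(k)+1$. Hence, for every $z$:
\begin{enumerate}[label=(\Alph*),start=3]
\item If $k'>r(k)$, then $\max E_k(z)\leq\max I_{l(k')}(z)<\min E_{k'}(z)$.
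\end{enumerate}
The sets $Z_l$ are infinite and decreasing, so for each $k$ we can pick $z(k)\geq k$ that is $k'$-good for all $k'\leq k$. Let $h'$ be a strictly increasing function such that
\[h'(k)\geq\max\{r(k),h(z(k))\}\quad\text{for all }k.\]

\smallskip
\textbf{Construction of the $h$-box.} Let $Q'$ be the box of an $h'$-chain $J_j=[k_j,h'(k_j)]$. Let $m+1$ be the largest size of a member of $Q'$, so that $m\geq1$. Put $z=z(k_m)$, which is $k_j$-good for every $j\leq m$. Define intervals $H_j$ as follows:
\begin{itemize}
\item $H_0=I_0(z)=[z,h(z)]$.
\item $H_{j+1}=E_{k_j}(z)$ for $j<m$.
\item For $j\geq m$, $H_{j+1}$ is any interval $[a,h(a)]$ with $a>G_{h(z)}(\max H_j)$.
\end{itemize}
Since $k_{j+1}>h'(k_j)\geq r(k_j)$, property (C) shows that $(H_j)$ is an $h$-chain. Also $H_0\subseteq J_m$, by the choice of $z(k_m)$ and $h'$. Let $Q$ be the box of $(H_j)$. We fix $s\in Q$ and show that $\pi_\delta(s)$ is defined and belongs to $Q'$.

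Take $u\in Q'$ of size $m+1$. As $u_{m-1}\in J_{m-1}$ and $s_0\in J_m$, Lemma \ref{length} gives $|s|\geq m+1$. For $j<m$, properties (A) and (B) with $a=s_0$ give
\[G_{k_j}(s_0)<s_{j+1}\leq G_{r(k_j)+1}(s_0).\]
So there is a unique $i_j$ such that $G_{i_j}(s_0)<s_{j+1}\leq G_{i_j+1}(s_0)$, and it satisfies $k_j\leq i_j\leq r(k_j)$. In particular $i_j\in J_j$, and so $i_j<s_0$. For $m\leq j<|s|-1$, since $s_0\leq h(z)$, we have
\begin{equation}\label{tail}
s_{j+1}>G_{s_0}(s_j)\geq G_{s_0}(s_0).
\end{equation}
These later elements of $s$ therefore contribute nothing to $P_\delta(s)$, and
\[P_\delta(s)=\{i_0,\dots,i_{m-1},s_0\},\qquad\text{where}\qquad(i_0,\dots,i_{m-1},s_0)\in J_0\times\dots\times J_m.\]
Extend this tuple to an element of $\prod_jJ_j$, and let $t$ be the initial segment of the extension that lies in $\cB$. Then $t\in Q'$, so $|t|\leq m+1$. Thus $t$ is an initial segment of $P_\delta(s)$, and $t_0=i_0$.

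It remains to see that $s\in U_\delta(i_0)$. We know that $s_0>i_0$, and (B) gives $s_1\leq g_\delta(s_0)$. The inequality $s_{j+1}>G_{i_0}(s_j)$ holds for $j=0$ by the definition of $i_0$, and for $j\geq m$ by \eqref{tail}. If $0<j<m$, then $s_j\in E_{k_{j-1}}(z)$, so $z\leq s_j\leq\max I_{l(k_j)}(z)$ by (C). Now (A) gives $s_{j+1}>G_{k_j}(s_j)\geq G_{i_0}(s_j)$. We conclude that $\pi_\delta(s)=t\in Q'$.
\end{proof}

\section{$n$-sequentially compact spaces from \ZFC}\label{zfc}

We first show how a separated system yields a space.

\begin{lemma}\label{criterion}
Let $(W_p(k):p\in\Lambda,\ k\in\w)$ be a separated system, let $\Gamma\subseteq\Lambda$, and let $\cA=\{A_p:p\in\Gamma\}$ be a family of infinite subsets of $\cB$ such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $A_p\subseteq^*W_p(k)$ for all $p\in\Gamma$ and $k\in\w$.
\item For every $M\in[\w]^\w$ there is $p\in\Gamma$ such that $A_p\cap(\cB|M)$ is infinite.
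\end{enumerate}
Then the sets $A_p$ are pairwise almost disjoint, and $\cF(\cA)$ is $\cC$-sequentially compact whenever $\rho(\cC)<\alpha$, but is not $\cB$-sequentially compact.
\end{lemma}

\begin{proof}
Almost disjointness follows from (i) and (S2).

Let $\rho(\cC)<\alpha$ and $f:\cC\to\cF(\cA)$. By Theorem \ref{nw} we may assume that the range of $f$ is contained either in $\cA\cup\{\infty\}$ or in $\cB$. In the first case the range together with $\infty$ is a countable compact space, hence metrizable, and Theorem \ref{char} applies.

In the second case take $M$ as in (S3), and shrink it as in Corollary \ref{dich}. If $f$ is constant on $M$, we are done. Otherwise $f$ eventually avoids each finite subset of $\cB$. By (i), it then eventually avoids each member of $\cA$, with the possible exception of one set $A$. By Theorem \ref{nw} we may assume that either $f(c)\in A$ on $M$ or $f(c)\notin A$ on $M$. If the former holds, $f$ converges on $M$ to the point $A$. If the latter holds, or if there is no exception, $f$ converges on $M$ to $\infty$.

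Finally, we show that the inclusion $\cB\to\cF(\cA)$ converges on no $M\in[\w]^\w$. By (i) and (S1), each $A_p$ has only finitely many members with a given minimum. On the other hand, since $\cB$ contains no singletons, each $\cB|(M\setminus k)$ has infinitely many members with minimum $\min(M\setminus k)$. So the limit can be neither an isolated point nor a point of $\cA$. If $p$ is as in (ii), then $A_p$ meets $\cB|(M\setminus k)$ for every $k$. Hence the neighborhood $\cF(\cA)\setminus(\{A_p\}\cup A_p)$ shows that the limit is not $\infty$ either.
\end{proof}

We now iterate the maps $\pi_\delta$. For $\sigma\in S^{<\w}$ define a partial map $\Pi_\sigma$ from $\cB$ to $\cB$ by letting $\Pi_\emptyset$ be the identity and $\Pi_{\sigma\conc\delta}=\pi_\delta\circ\Pi_\sigma$. For $p\in S^\w$ and $k\in\w$ let
\[W_p(k)=\{s\in\dom\Pi_{p\rest k}:\min\Pi_{p\rest k}(s)\geq k\}.\]

\begin{lemma}\label{branches}
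$(W_p(k):p\in S^\w,\ k\in\w)$ is a separated system.
\end{lemma}

\begin{proof}
Let $s\in W_p(k)$. By the first part of \eqref{pi}, $\min\Pi_{p\rest l}(s)\geq k$ for every $l\leq k$, and (S1) follows. The second part of \eqref{pi} then gives
\begin{equation}\label{down}
\text{if }s\in W_p(k)\text{ and }l<k,\text{ then }\Pi_{p\rest l}(s)\in U_{p(l)}(k).
\end{equation}

Suppose that $p$ and $q$ first differ at $l$. By Proposition \ref{onelevel} there is $k>l$ such that $U_{p(l)}(k)\cap U_{q(l)}(k)=\emptyset$. Then $W_p(k)\cap W_q(k)=\emptyset$ by \eqref{down}. This proves (S2).

For (S3), let $\cC$ be a barrier on $N$ with $\rho(\cC)<\alpha$, and let $f:\cC\to\cB$. We define $q\in S^\w$ and infinite sets $N=M_0\supseteq M_1\supseteq\cdots$ by recursion. Given $q\rest l$ and $M_l$, extend the partial function $\Pi_{q\rest l}\circ f$ arbitrarily to a function $f^l:\cC\to\cB$. Apply Proposition \ref{onelevel} to the restriction of $f^l$ to $\cC|M_l$. We obtain $M_{l+1}\in[M_l]^\w$ and $q(l)\in S$ such that for each $\delta\in S\setminus\{q(l)\}$ there is $i$ with $f^l(c)\notin U_\delta(i)$ eventually on $M_{l+1}$.

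Let $M\subseteq N$ be a pseudointersection of the $M_l$. Suppose that $p\neq q$, and let $l$ be the first place where they differ. There is $k>l$ such that $f^l(c)\notin U_{p(l)}(k)$ eventually on $M$. If $f(c)\in W_p(k)$, then \eqref{down} gives $f^l(c)=\Pi_{p\rest l}(f(c))\in U_{p(l)}(k)$. Hence $f(c)\notin W_p(k)$ eventually on $M$.
\end{proof}

\begin{lemma}\label{many}
For every strictly increasing $h\in\w^\w$ there are $\fc$ many $p\in S^\w$ such that each $W_p(k)$ contains an $h$-box.
\end{lemma}

\begin{proof}
For $e\in2^{<\w}$ we define $\sigma_e\in S^{|e|}$ and a strictly increasing $h_e$ such that the preimage under $\Pi_{\sigma_e}$ of every $h_e$-box contains an $h$-box. Let $\sigma_\emptyset=\emptyset$ and $h_\emptyset=h$. Given $\sigma_e$ and $h_e$, apply Proposition \ref{step} twice to $h_e$. We get $\delta^0<\delta^1$ in $S$ and functions $h_{e\conc0}$ and $h_{e\conc1}$ such that, for $i<2$, the preimage under $\pi_{\delta^i}$ of every $h_{e\conc i}$-box contains an $h_e$-box. Then $\sigma_{e\conc i}=\sigma_e{}\conc\delta^i$ is as required.

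For $y\in2^\w$ let $p_y=\bigcup_k\sigma_{y\rest k}$. These branches are pairwise distinct. Given $k$, take the box of an $h_{y\rest k}$-chain that starts above $k$. Its preimage under $\Pi_{p_y\rest k}$ is a subset of $W_{p_y}(k)$ and contains an $h$-box.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a family $\cD$ of $\fd$ strictly increasing functions such that every element of $\w^\w$ is everywhere below some member of $\cD$. (Close a dominating family under finite changes, and replace each function by a strictly increasing one above it.) Since $\fd\leq\fc$, Lemma \ref{many} lets us choose, by a recursion of length $\fd$, pairwise distinct $p_h\in S^\w$ for $h\in\cD$, together with $h$-boxes $Q_{h,k}\subseteq W_{p_h}(k)$ for $k\in\w$. Let
\[A_{p_h}=\bigcup_{k\in\w}Q_{h,k}\qquad\text{and}\qquad\cA=\{A_{p_h}:h\in\cD\}.\]

We check the hypotheses of Lemma \ref{criterion} for the system of Lemma \ref{branches}. Each $Q_{h,k}$ is nonempty and its members have minimum at least $k$, so $A_{p_h}$ is infinite. The set $A_{p_h}\setminus W_{p_h}(k)$ is contained in the finite set $\bigcup_{j<k}Q_{h,j}$, so (i) holds. Given $M\in[\w]^\w$, take $h\in\cD$ such that $h(k)\geq\min(M\setminus k)$ for all $k$. By \eqref{meets}, $\cB|M$ meets every $Q_{h,k}$. Thus $A_{p_h}\cap(\cB|M)$ is infinite and (ii) holds.

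Therefore $\cA$ is an almost disjoint family of size $\fd$ with the required properties. For the last assertion of the theorem, take $\cB=[\w]^{n+1}$ and $\cC=[\w]^n$.
\end{proof}

We close this section with the application to Gruenhage's question. A space is \emph{Fr\'echet} if each point in the closure of a set is the limit of a sequence from that set. It is $\alpha_3$ if, given infinitely many sequences $Y_0,Y_1,\dots$ converging nontrivially to a point, some sequence converging to that point has infinite intersection with infinitely many $Y_n$. It is \emph{bisequential} if every ultrafilter converging to a point contains a countable filter base converging to that point. We use three known facts:
\begin{itemize}
\item A $2$-sequentially compact Franklin space is Fr\'echet (an observation of Szeptycki, proved in \cite{CGL}).
\item A $2$-sequentially compact space is $\alpha_3$ \cite{CGL}.
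\item A compact bisequential space is $\cC$-sequentially compact for every barrier $\cC$ \cite{barriers}.
\end{itemize}
By the first two, the spaces of Theorem \ref{main} are Fr\'echet and $\alpha_3$ whenever the rank of $\cB$ is at least $3$. By the third, they are not bisequential. Taking $\cB=[\w]^3$, we get:

\begin{corollary}\label{gruenhage}
There is, in \ZFC, an almost disjoint family $\cA$ of size $\fd$ such that $\cF(\cA)$ is Fr\'echet and $\alpha_3$ but not bisequential.
\end{corollary}

\section{Small examples from $\diamondsuit(\fb)$}\label{small}

The principle $\diamondsuit(\fb)$ of Moore, Hru\v{s}\'ak and D\v{z}amonja \cite{MHD} is the following statement. For every $F:2^{<\w_1}\to\w^\w$ whose restriction to each $2^\delta$ is Borel, there is a sequence $(w_\delta:\delta<\w_1)$ in $\w^\w$ such that, for each $y\in2^{\w_1}$, the set
\[\{\delta<\w_1:w_\delta\nleq^*F(y\rest\delta)\}\]
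is stationary. This principle implies $\fb=\w_1$, and it holds in the Cohen and Miller models, where $\fd=\w_2$ \cite{MHD}.

The guessing argument below follows the one in \cite{CGL}, with Proposition \ref{onelevel} taking the place of the hypothesis $\fd=\w_1$.

\begin{theorem}\label{diamond}
Under $\diamondsuit(\fb)$, the family in Theorem \ref{main} can be taken of size $\w_1$.
\end{theorem}

\begin{proof}
Since $\fb=\w_1$, the set $S$ consists of all nonzero countable limit ordinals. For $M\in[\w]^\w$ let
\[C_M=\{\delta\in S:U_\delta(i)\cap(\cB|M)\neq\emptyset\text{ for all }i\in\w\}.\]
We claim that $C_M$ is a club. Take a strictly increasing $h$ such that $M$ meets every $[k,h(k)]$. If $\delta$ is given by Proposition \ref{step} for this $h$, then each $U_\delta(i)$ contains an $h$-box by \eqref{pi}, so $\delta\in C_M$ by \eqref{meets}. Hence $C_M$ is unbounded. Now let $\delta<\w_1$ be a limit point of $C_M$ and let $i\in\w$. Choose $\eta\in C_M$ with $\delta_i<\eta<\delta$. We have $g_\eta\leq^*g_\delta$ and, by \eqref{compare}, $G^\delta_i\leq^*g_{\delta_i}\leq^*G^\eta_{j_0}$ for some $j_0$. It follows that $U_\eta(j)\subseteq U_\delta(i)$ for all large $j$, so $U_\delta(i)$ meets $\cB|M$. Hence $C_M$ is closed.

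For $\delta\in S$ and $t\in2^\delta$, let $F(t)(i)$ be the least value of $\max s$ among those $s\in U_\delta(i)$ that are contained in $\{n\in\w:t(n)=1\}$. If there is no such $s$, or if $\delta\notin S$, let $F(t)(i)=0$. This function is Borel on each $2^\delta$. Let $(w_\delta:\delta<\w_1)$ be given by $\diamondsuit(\fb)$, and for $\delta\in S$ put
\[A_\delta=\bigcup_{i\in\w}\{s\in U_\delta(i):\max s\leq w_\delta(i)\}.\]
Each set in this union is finite, so $A_\delta\subseteq^*U_\delta(i)$ for every $i$.

Given $M\in[\w]^\w$, let $y\in2^{\w_1}$ be its characteristic function. Take $\delta\in C_M$ such that $w_\delta\nleq^*F(y\rest\delta)$. For infinitely many $i$ there is then $s\in U_\delta(i)\cap(\cB|M)$ with $\max s\leq w_\delta(i)$. Such an $s$ lies in $A_\delta$ and has minimum at least $i$, so $A_\delta\cap(\cB|M)$ is infinite.

By Proposition \ref{onelevel} and Lemma \ref{criterion}, the family of those $A_\delta$ that are infinite has the required properties. Its size is at most $\w_1$, and it is uncountable by Theorem \ref{char}.
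\end{proof}

\section{On the character of the examples}

The following cardinals were introduced in \cite{CGL} for finite $\alpha$.

\begin{mydef}
Let $2\leq\alpha<\w_1$. Consider the spaces that are $\cC$-sequentially compact for every barrier $\cC$ of rank less than $\alpha$, but not for every barrier of rank $\alpha$. Let $\lambda_\alpha$ be the least character of such a space, and let $\fa^{sc}_\alpha$ be the least size of an almost disjoint family whose Franklin space is such a space.
\end{mydef}

It was shown in \cite{CGL} that $\fb=\lambda_2\leq\fa^{sc}_2\leq\fa$, where $\fa$ is the least size of an infinite maximal almost disjoint family. For larger indices, it was left open there whether the cardinals are well defined.

\begin{corollary}\label{bounds}
For every $2\leq\alpha<\w_1$, the cardinals $\lambda_\alpha$ and $\fa^{sc}_\alpha$ are well defined and
\[\fb\leq\lambda_\alpha\leq\fa^{sc}_\alpha\leq\fd.\]
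If $\fb=\fd$ or $\diamondsuit(\fb)$ holds, then $\lambda_\alpha=\fa^{sc}_\alpha=\fb$.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives the existence of both cardinals and the last inequality. The first inequality is Theorem \ref{char}. The second holds because the character of $\cF(\cA)$ is at most $|\cA|$ when $\cA$ is infinite. The final assertion follows from these bounds and Theorem \ref{diamond}.
\end{proof}

In particular, all the $\fa^{sc}_\alpha$ are smaller than $\fa$ in Shelah's model of $\fd<\fa$ \cite{template}, and they are all smaller than $\fd$ in the Cohen model. Our methods do not decide whether the lower bound is always attained.

\begin{question}
Is it consistent that $\fb<\lambda_3$, or at least that $\fb<\fa^{sc}_3$?
\end{question}

By Corollary \ref{bounds}, a model for either inequality must satisfy $\fb<\fd$ and the negation of $\diamondsuit(\fb)$.

\end{document}
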